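\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{Cor}{Main Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}\medskip}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Morphisms of spherical Moufang buildings\\ into weak buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the morphisms from an irreducible spherical Moufang building of rank at least two to a weak building of the same type, assuming only that the image contains two opposite chambers. The classification is in terms of root groups and involves no case distinction. For split buildings we make it explicit by means of valuations, and deduce that indecomposable epimorphisms onto weak buildings come from $\R$-buildings.
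\end{abstract}

\section{Introduction}

Reduction modulo a valuation ring maps the building of a Chevalley group over a field onto the building over the residue field. One would like to know how close an arbitrary morphism of spherical buildings is to this example. Struyve \cite{Str} answered the question for surjections from a Moufang building defined over a field onto a thick building. Schwer and Struyve \cite{SS} settled the polar spaces that remained. Both papers work through the list of Moufang buildings.

Many natural maps have an image that is not thick. Examples are retractions onto apartments, maps from the building at infinity of an affine building to the residue at a non-special point, and the three-colorings of a projective plane in which no line sees all colors. Such maps show two new phenomena. Root elations need not descend, even if they carry one non-collapsing apartment to another. Moreover, one morphism can involve several independent valuations.

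In this paper we drop three hypotheses at once: the source is any irreducible Moufang building of rank at least two, the morphism need not be surjective, and its image need not be thick. We show that the morphism is governed by a family of subgroups of the root groups, which we call a place, and by arbitrary partitions attached to certain mutually orthogonal walls. All such data occur. The proofs use neither the classification of Moufang buildings nor affine buildings. For split buildings we then determine all places, and each morphism is described by a finite tree of valuations.

The precise statements are in Section~\ref{s:main}, and earlier work is discussed in Section~\ref{s:known}.

\section{Preliminaries}

\subsection{Buildings}

Let $(W,S)$ be a finite Coxeter system. A \emph{weak building} of type $(W,S)$ is a set of chambers with a Weyl distance $\delta$ satisfying the axioms of \cite[Ch.~5]{AB}. It is a \emph{building}, or \emph{thick}, if all panels have at least three chambers. A \emph{morphism} $\phi:(\Delta,\delta)\to(\Delta',\delta')$ is a map on chambers that preserves $s$-equivalence for every $s\in S$. An \emph{epimorphism} is a surjective morphism. We call $\phi$ \emph{nondegenerate} if its image contains two opposite chambers. Maps and groups act on the left.

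The image of a minimal gallery either stammers or is a minimal gallery of the same type. An apartment \emph{survives} if $\phi$ identifies no two adjacent chambers of it. In that case $\phi$ maps it isometrically onto an apartment. If $\phi(c)$ and $\phi(d)$ are opposite, then so are $c$ and $d$, and the apartment through $c$ and $d$ survives. Indeed, any two adjacent chambers of that apartment lie on a minimal gallery from $c$ to $d$.

\subsection{The Moufang property}

Throughout, $\Delta$ is an irreducible spherical Moufang building of rank at least two. Fix an apartment $\Sigma$ and identify it with $W$. The chamber of $\Sigma$ opposite $e$ is written $-e$. Let $\Phi$ be the set of roots of $\Sigma$, viewed also as vectors of a root system. A root $\alpha$ has a reflection $s_\alpha$, a root group $U_\alpha$ and a wall $\partial\alpha$. The wall consists of the panels of $\Delta$ that meet both $\alpha$ and $-\alpha$. For $\beta\neq\pm\alpha$, let $(\alpha,\beta)$ be the set of roots in the open cone spanned by $\alpha$ and $\beta$.

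Let $G$ be the group generated by the root groups, $N$ the stabilizer of $\Sigma$ in $G$, and $H$ the kernel of the action of $N$ on $\Sigma$. We use the following standard facts (see \cite[Ch.~7]{AB} and \cite{Wei}).

\begin{itemize}
\item[(M1)] The group $G$ is transitive on apartments, $N/H=W$, and $nU_\alpha n^{-1}=U_{n\alpha}$ for $n\in N$. The group $U_\alpha$ fixes $\alpha$ chamberwise, as well as every panel that has two chambers in $\alpha$.

\item[(M2)] The set of roots $X_\alpha:=\{\alpha\}\cup U_\alpha(-\alpha)$ equals $X_{-\alpha}$, and $U_\alpha$ is regular on $X_\alpha\setminus\{\alpha\}$. Any two members of $X_\alpha$ form an apartment. If $P\in\partial\alpha$, then each $x\in X_\alpha$ contains one chamber $P(x)$ of $P$. The map $x\mapsto P(x)$ is a $U_{\pm\alpha}$-equivariant bijection, and $\proj_{P'}P(x)=P'(x)$ for $P'\in\partial\alpha$. An element of $\langle U_\alpha,U_{-\alpha}\rangle$ that fixes both $\alpha$ and $-\alpha$ lies in $H$. One that swaps them lies in $N$ and induces $s_\alpha$.

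\item[(M3)] We have $[U_\alpha,U_\beta]\le\langle U_\gamma:\gamma\in(\alpha,\beta)\rangle$ for $\beta\ne\pm\alpha$.

\item[(M4)] The \emph{root sequence} of a minimal gallery $(c_0,\dots,c_r)$ in $\Sigma$ is $(\beta_1,\dots,\beta_r)$, where $\beta_i$ contains $c_{i-1}$ but not $c_i$. The product $U_{\beta_1}\cdots U_{\beta_r}$ is a group in which factorization is unique. It acts regularly on the chambers $d$ with $\delta(c_0,d)=\delta(c_0,c_r)$.
\end{itemize}

In (M4) we have $(\beta_i,\beta_j)\subset\{\beta_{i+1},\dots,\beta_{j-1}\}$ for $i<j$. So if subgroups $Y_\gamma\le U_\gamma$ satisfy the analogue of (M3), then $Y_{\beta_1}\cdots Y_{\beta_r}$ is a group, by induction on $r$. When a root $\alpha$ is fixed, we write $\infty$ for $\alpha\in X_\alpha$ and $0$ for $-\alpha\in X_\alpha$.

Given $\beta\ne\pm\alpha$, we can number the roots in the plane of $\alpha$ and $\beta$ cyclically as $\alpha_i$ ($i\in\Z/2m$), with $\alpha_0=\alpha$ and $\beta=\alpha_j$ for some $0<j<m$. We call this the \emph{cyclic numbering}, and abbreviate $U_{\alpha_i}$ to $U_i$ and $U_i\cdots U_l$ to $U_{[i,l]}$. Then $\alpha_m=-\alpha$ and $s_\alpha\alpha_i=\alpha_{m-i}$. Any $m$ consecutive roots, read in the two directions, are the root sequences of two minimal galleries with the same ends. We call $\alpha$ and $\beta$ \emph{neighbors} if they are neither parallel nor orthogonal. In that case $m\ge3$.

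\subsection{Weak buildings and their thick frames}\label{s:susp}

Let $W_0\le W$ be generated by reflections. Let $A\subset W$ be the set of chambers on the same side as $1$ of all walls of $W_0$. It is a set of representatives for $W_0\backslash W$, and the walls bounding it give Coxeter generators $S_0$ of $W_0$. If $\Theta$ is a weak building of type $(W_0,S_0)$, then its \emph{suspension} $\Theta^W$ is the set $\Theta\times A$ with
\begin{equation}\label{e:susp}
\delta\bigl((\theta,a),(\theta',a')\bigr)=a^{-1}\,\delta(\theta,\theta')\,a'.
\end{equation}
For $a\in A$ and $s\in S$, either $as\in A$ or $t:=asa^{-1}\in S_0$. In the first case the $s$-panel of $(\theta,a)$ is $\{(\theta,a),(\theta,as)\}$. In the second it is the $t$-panel of $\theta$ times $\{a\}$. Hence morphisms of weak buildings of type $(W_0,S_0)$ induce morphisms of their suspensions.

\begin{thm}[Scharlau \cite{Sch}; see also \cite{Cap}]\label{t:sch}
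Suspensions are weak buildings of type $(W,S)$. Conversely, let $\Delta'$ be a weak building with an apartment identified with $W$, and let $W_0$ be generated by the reflections in the thick walls of this apartment. Then $\Delta'\cong\Theta^W$ for a building $\Theta$ of type $(W_0,S_0)$, in such a way that the chamber $wa$ of the apartment \textup{(}$w\in W_0$, $a\in A$\textup{)} has second coordinate $a$. \qed
\end{thm}

The building $\Theta$ is the \emph{thick frame} of $\Delta'$. Suspension is transitive by \eqref{e:susp}. So the converse also holds for every larger reflection subgroup, with $\Theta$ a weak building.

\subsection{Wall data and places}\label{s:data}

A \emph{wall datum} is a family of equivalence relations ${\sim_\alpha}={\sim_{-\alpha}}$ on the sets $X_\alpha$ such that $\alpha\not\sim_\alpha-\alpha$. We drop the index when it is clear. Put
\[
V_\alpha=\{u\in U_\alpha: u0\not\sim\infty\},\qquad M_\alpha=\{u\in U_\alpha:u0\sim0\}\subset V_\alpha .
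\]
For $u,v\in V_\alpha$ we write $u\sim v$ if $u0\sim v0$. The definitions give:
\begin{itemize}
\item[(K)] If $u\in U_\alpha$ and $u'\in U_{-\alpha}$ satisfy $u0=u'\infty$, then $u\in M_\alpha$ if and only if $u'\notin V_{-\alpha}$.
\end{itemize}

The wall $\partial\alpha$ is \emph{thin} if $\sim_\alpha$ has two classes, and \emph{thick} otherwise. It is \emph{tame} if all elements of $V_\alpha\cup V_{-\alpha}$ preserve $\sim_\alpha$, and \emph{wild} otherwise. If it is tame, then $V_\alpha$ is the stabilizer of $\sim_\alpha$ in $U_\alpha$, and $M_\alpha$ is the stabilizer in $V_\alpha$ of the class of $0$. So both are groups, and together they determine $\sim_\alpha$.

A \emph{place} of $\Delta$ is a wall datum whose walls are all tame and which satisfies:
\begin{itemize}
\item[(C)] For $\beta\neq\pm\alpha$ we have
\[
[V_\alpha,V_\beta]\le\langle V_\gamma:\gamma\in(\alpha,\beta)\rangle,\qquad [V_\alpha,M_\beta]\le\langle M_\gamma:\gamma\in(\alpha,\beta)\rangle .
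\]
\end{itemize}
A thick wall is \emph{isolated} if it is orthogonal to all other thick walls. A \emph{relaxation} of a place is a wall datum obtained by replacing the relations on the isolated walls by arbitrary coarser ones that still separate $0$ from $\infty$. We allow these relations to stay as they are.

A morphism $\phi$ from $\Delta$ to a weak building is \emph{adapted} if $\Sigma$ survives. By (M1), every nondegenerate morphism becomes adapted after composition with an element of $G$. The \emph{datum of} an adapted morphism $\phi$ is defined by
\[
x\sim_\alpha y\iff\phi(P(x))=\phi(P(y)).
\]
By Lemma~\ref{l:proj} below, this does not depend on the choice of $P\in\partial\alpha$.

\subsection{Split buildings}\label{s:split}

Let $\Phi$ be crystallographic and reduced. Let $\Delta(\Phi,K)$ be the building of the Chevalley group of type $\Phi$ over a field $K$, with the usual parametrizations $x_\alpha:K\to U_\alpha$. We identify $X_\alpha$ with $\PP^1(K)$ by $t\mapsto x_\alpha(t)0$. The coordinate belonging to $-\alpha$ is then $t^{-1}$.

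Let $\Lambda$ be an ordered abelian group and $\nu:K\to\Lambda\cup\{\infty\}$ a valuation with residue field $\bar K$. It need not be surjective and may be trivial. Let $k:\Z\Phi\to\Lambda$ be a homomorphism. Put $\Phi_k=\{\alpha:k(\alpha)\in\nu(K^*)\}$, and choose a homomorphism $\lambda\mapsto c_\lambda$ from $\Z\Phi_k$ to $K^*$ with $\nu(c_\lambda)=k(\lambda)$.

Suppose that a wall datum of $\Delta(\Psi,\bar K)$ is given for each irreducible component $\Psi$ of $\Phi_k$. Their \emph{pull-back} is the following wall datum of $\Delta(\Phi,K)$.
\begin{itemize}
\item For $\alpha\in\Phi_k$, pull the given relation back along the map $\PP^1(K)\to\PP^1(\bar K)$ that sends $t$ to the residue of $t/c_\alpha$.
\item For $\alpha\notin\Phi_k$, take the two classes $\{t:\nu(t)>k(\alpha)\}$ and its complement.
\end{itemize}
If all given relations are equality, we denote the pull-back by $\p(\nu,k)$. It has
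\[
V_\alpha=\{x_\alpha(t):\nu(t)\ge k(\alpha)\},\qquad M_\alpha=\{x_\alpha(t):\nu(t)>k(\alpha)\}.
\]
If $\Lambda\le\R$, then $k$ is a point of the standard apartment of the Bruhat--Tits $\R$-building of $(\Phi,K,\nu)$. For trivial $\nu$ this $\R$-building is the cone over $\Delta(\Phi,K)$. Taking germs of sectors at that point gives an epimorphism onto its residue, with datum $\p(\nu,k)$ (see \cite{BT,Par}). Following \cite{Str}, we call such epimorphisms \emph{affine}.

\subsection{Known results}\label{s:known}

Epimorphisms between thick Moufang projective planes and spaces correspond to total subrings of the coordinate ring \cite{And,FF}. The other epimorphisms onto thick buildings are classified in \cite{Str} and \cite{SS}. The groups $V_\alpha$ and $M_\alpha$ were introduced in \cite{Str}, which proves (K) and (C) when the image is thick. It also shows, in that case, that these groups determine the epimorphism and that the image is Moufang.

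Less is known for weak images. Hales and Straus \cite{HS} describe the three-colorings of Pappian planes by valuations, and also treat colorings in higher dimensions. Carter and Vogt \cite{CV} deal with Desarguesian planes. J.~A. Thas and K.~Thas \cite{TA,TB} classify epimorphisms from finite generalized polygons, Moufang or not, onto thin ones, and show that infinite polygons behave differently. We know of no earlier classification with weak images that covers infinite Moufang buildings of types other than $\mathsf A_l$.

The construction in Section~\ref{s:exist} adapts the Iwahori and Iwasawa decompositions of Bruhat and Tits \cite[\S\S6--7]{BT} to a situation without a valuation. The recursion in Main Result~\ref{T4} is reminiscent of Dyer's classification of biclosed sets in affine root systems (see \cite{BS}), which we do not use.

\section{Statement of the main results and corollaries}\label{s:main}

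Recall that $\Delta$ is any irreducible spherical Moufang building of rank at least two. The first result reduces the study of morphisms to that of their data.

\begin{Theorem}\label{T1}
The image of a nondegenerate morphism from $\Delta$ to a weak building is a weak subbuilding, and every panel of $\Delta$ is mapped onto a panel of it. If $\phi_1$ and $\phi_2$ are adapted, then $\phi_1=\psi\phi_2$ for a morphism $\psi$ defined on $\phi_2(\Delta)$ if and only if the datum of $\phi_2$ refines that of $\phi_1$. In particular, the datum determines an adapted morphism up to an isomorphism of its image.
\end{Theorem}

The next two results form the classification.

\begin{Theorem}\label{T2}
The datum of an adapted morphism is a relaxation of a place.
\end{Theorem}

\begin{Theorem}\label{T3}
Every relaxation of a place is the datum of an adapted epimorphism onto a weak building. The irreducible factors of rank at least two of its thick frame are Moufang.
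\end{Theorem}

For split buildings the relaxations of places can be listed. Let $\mathcal D(\Phi,K)$ be the set of data of adapted morphisms of $\Delta(\Phi,K)$. For $\Phi$ of rank one, this is the set of all equivalence relations on $\PP^1(K)$ that separate $0$ from $\infty$.

\begin{Theorem}\label{T4}
Let $\Phi$ be irreducible of rank at least two and let $K$ be any field. Then $\mathcal D(\Phi,K)$ consists exactly of the pull-backs, for all pairs $(\nu,k)$, of tuples of members of the sets $\mathcal D(\Psi,\bar K)$, where $\Psi$ runs over the components of $\Phi_k$. Each member either equals some $\p(\nu,k)$ with $\Phi_k=\Phi$, or is such a pull-back with $\Phi_k\neq\Phi$. So the recursion ends after finitely many steps.
\end{Theorem}

For thick images, the necessary conditions of \cite[Lem.~6.2, Cor.~6.5]{Str} turn out to be sufficient, for all Moufang buildings at once.

\begin{Cor}\label{C1}
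Up to isomorphisms of the image, the adapted epimorphisms from $\Delta$ onto thick buildings correspond bijectively to the families of subgroups $M_\alpha\subsetneq V_\alpha\le U_\alpha$ that satisfy \textup{(K)} and \textup{(C)}.
\end{Cor}

\begin{Cor}\label{C2}
Let $\phi$ be a non-injective epimorphism from a split building $\Delta$ onto a weak building. If $\phi$ is not a composition of two non-injective epimorphisms, then it is affine, up to isomorphisms.
\end{Cor}

\begin{rem}\rm
Both new phenomena occur. Split the points of one line of a projective plane into two arbitrary nonempty color classes, and give all other points a third color. This defines an epimorphism onto a triangle, which in general has a wild wall.

Next take $\Delta(\mathsf A_5,\mathbb Q)$, the trivial valuation, and $k$ with $\Phi_k$ of type $\mathsf A_2\times \mathsf A_2$. Use the $2$-adic valuation on one component and the $3$-adic valuation on the other. The thick frame of the image is the product of the projective planes of orders $2$ and $3$.
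\end{rem}

\begin{rem}\rm
Some nondegeneracy is needed, since any map into an $s$-panel that is constant on $(S\setminus\{s\})$-residues is a morphism. We classify morphisms up to isomorphisms of the image, and do not study the embeddings of that image in a given target. Main Results~\ref{T1}--\ref{T3} hold for every $\Delta$, but we translate places into valuations only when $\Delta$ is split. For the other buildings that translation is available for thick images through \cite{Str,SS} and the work cited there; for weak images we do not carry it out.
\end{rem}

\section{Proof of the first Main Result}

\subsection{Mutations}

Let $\phi:\Delta\to\Delta'$ be an adapted morphism.

\begin{lemma}\label{l:proj}
Let $P,P'$ be panels on a common wall of a surviving apartment. Let $\bar P,\bar P'$ be the panels of $\Delta'$ that contain their images. Then $\proj_{\bar P'}:\bar P\to\bar P'$ is a bijection, and $\phi(\proj_{P'}c)=\proj_{\bar P'}\phi(c)$ for all $c\in P$.
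\end{lemma}
\proof
The panels $\bar P$ and $\bar P'$ lie on a common wall of the image apartment. So they are parallel, at the same gallery distance $r$ as $P$ and $P'$. The chambers $\phi(c)\in\bar P$ and $\phi(\proj_{P'}c)\in\bar P'$ are at distance at most $r$, so they correspond under projection. \qed

\begin{lemma}\label{l:mut}
Let $u\in V_\alpha$. Then $\phi u$ is adapted. Its relation on $X_\alpha$ is the pull-back of $\sim_\alpha$ under $u$. On all other walls it has the same relations as $\phi$. If $u\in M_\alpha$, then $\phi u=\phi$ on $\Sigma$.
\end{lemma}
\proof
Let $P,P'\in\partial\alpha$ be opposite. By Lemma~\ref{l:proj}, the projection of $\phi(P'(\infty))$ to $\bar P$ is $\phi(P(\infty))$, which differs from $\phi(P(u0))$. So $P'(\infty)$ and $P(u0)$ have opposite images. Both lie in $u\Sigma$, which therefore survives.

The statement on $X_\alpha$ is clear. Every other wall contains a panel with two chambers in $\alpha$, and $u$ fixes this panel chamberwise. If $u\in M_\alpha$, then the isometries $\phi u|_\Sigma$ and $\phi|_\Sigma$ agree on the opposite chambers $P'(\infty)$ and $P(0)$, so they are equal. \qed

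We call $u\in V_\alpha$ a \emph{mutation} of $\phi$ along $\partial\alpha$. A product $u_1\cdots u_r$ is a \emph{chain} if each $u_i$ is a mutation of $\phi u_1\cdots u_{i-1}$. By Lemma~\ref{l:mut}, being a chain depends only on the relations of $\phi$ on the walls that are used.

\begin{lemma}\label{l:coord}
Let $(c_0,\dots,c_r)$ be a minimal gallery in $\Sigma$ with root sequence $(\beta_i)$. Let $g=u_1\cdots u_r$ and $g'=u_1'\cdots u_r'$ with $u_i,u_i'\in U_{\beta_i}$. Call $g$ \emph{regular} if $\delta'(\phi(c_0),\phi(gc_r))=\delta(c_0,c_r)$.
\begin{itemize}
\item[\textup{(a)}] The element $g$ is regular if and only if $u_i\in V_{\beta_i}$ for all $i$. It is then a chain.
\item[\textup{(b)}] If $g$ and $g'$ are regular, then $\phi(gc_r)=\phi(g'c_r)$ if and only if $u_i\sim u_i'$ for all $i$.
\end{itemize}
\end{lemma}
\proof
Put $g_i=u_1\cdots u_i$, so that $gc_i=g_ic_i$. Suppose that $u_l\in V_{\beta_l}$ for all $l<i$. The walls $\partial\beta_l$ are distinct, so Lemma~\ref{l:mut} shows that $g_{i-1}$ is a chain and that $\phi g_{i-1}$ has the same relation on $X_{\beta_i}$ as $\phi$. Hence $\phi(gc_{i-1})\neq\phi(gc_i)$ if and only if $u_i\in V_{\beta_i}$. This proves (a).

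In (b) the two image galleries have the same start and the same reduced type. So they have the same end if and only if they coincide. Suppose that they agree in position $i-1$. Let $P$ be the panel through $c_{i-1}$ and $c_i$, and $P'$ the panel through $-c_{i-1}$ and $-c_i$. The last two chambers lie in $\beta_l$ for all $l<i$, so $g_{i-1}$ and $g'_{i-1}$ fix $P'$ chamberwise. Thus $\phi g_{i-1}$ and $\phi g'_{i-1}$ agree on $P'$ and on $c_{i-1}$. By Lemma~\ref{l:proj} they agree on $P$. So the galleries agree in position $i$ if and only if $u_i\sim u_i'$. \qed

Regularity, and the equality in (b), depend on the ends $c_0,c_r$ but not on the gallery between them. We will often compare two galleries in this way.

\begin{lemma}\label{l:track}
For $c\in\Sigma$ and $d\in\Delta$ there is a chain $g$ with $d\in g\Sigma$ and $\phi(gc)=\phi(c)$.
\end{lemma}
\proof
We use induction along a gallery from $c$ to $d$. After replacing $\phi$ by $\phi g$ for the chain found so far, we may assume that $d=P(z)$, where $P\in\partial\alpha$, $c\in\alpha$ and $z\in X_\alpha$. If $z\not\sim\infty$, then $z=u0$ with $u\in V_\alpha$, and $u$ fixes $c$. If $z\sim\infty$, then $z=u\infty$ with $u\in M_{-\alpha}$, and $\phi u=\phi$ on $\Sigma$. In both cases $d\in u\Sigma$ and $\phi(uc)=\phi(c)$. \qed

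\subsection{Conclusion}

Applying Lemma~\ref{l:track} twice, we see that any two chambers of $\phi(\Delta)$ lie in the image of one surviving apartment. So $\phi(\Delta)$ satisfies the existence axiom for weak buildings. It inherits the other two axioms from $\Delta'$.

We show that panels map onto panels, by the projection argument of \cite[Lem.~4.1]{Str}. Let $\phi(d)$ be $s$-equivalent to $\phi(c)$. By Lemma~\ref{l:track} we may assume that $c\in\Sigma$. Let $P$ be the $s$-panel of $c$ and $P'$ the opposite panel of $\Sigma$. The chamber $\phi(d)$ is opposite the image of at least one of the two chambers of $P'\cap\Sigma$. So $P'$ and the $s$-panel of $d$ lie on a common wall of a surviving apartment. By Lemma~\ref{l:proj}, the chamber $\proj_P\proj_{P'}d\in P$ has image $\phi(d)$.

If $\phi_1=\psi\phi_2$, then clearly the datum of $\phi_2$ refines that of $\phi_1$. Conversely, assume this refinement and let $\phi_2(d)=\phi_2(e)$. Every mutation of $\phi_1$ is a mutation of $\phi_2$, and the refinement persists after mutating. So we may assume that $d\in\Sigma$. Apply Lemma~\ref{l:coord} to a minimal gallery from $-d$ to $d$. It gives $e=u_1\cdots u_rd$ with each $u_i$ in the set $M_{\beta_i}$ of $\phi_2$. This set is contained in that of $\phi_1$, so $\phi_1(e)=\phi_1(d)$ by the same lemma.

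Hence $\phi_1=\psi\phi_2$ for a map $\psi$, which is a morphism because $\phi_2$ maps panels onto panels. If the two data are equal, then $\psi$ has an inverse morphism. This proves Main Result~\ref{T1}.

\section{Proof of the second Main Result}

\textbf{Sketch of proof.} The commutator relations hold for every adapted morphism $\phi$, so the only obstacle is the presence of wild walls. We show that all neighbors of a wild wall are thin. This allows us to refine the relation on that wall, without changing the others, until it is tame.

\subsection{Commutators}

\begin{lemma}\label{l:comm}
If all walls of $\phi$ are tame, then its datum is a place.
\end{lemma}
\proof
Let $u\in V_\alpha$ and $v\in V_\beta$, and use the cyclic numbering, with $\beta=\alpha_j$. Write $u^{-1}vuv^{-1}=y_1\cdots y_{j-1}$ with $y_i\in U_i$. In the equation
\[
vu=u\,y_1\cdots y_{j-1}\,v,
\]
the left side is factored along $(\alpha_{m-1},\dots,\alpha_0)$ and the right side along $(\alpha_0,\dots,\alpha_{m-1})$. By Lemma~\ref{l:coord}(a) the left side is regular, so $y_i\in V_{\alpha_i}$ for all $i$. If $v\in M_\beta$, compare $vu$ with $u$ in both orders. Lemma~\ref{l:coord}(b) then gives $y_i\in M_{\alpha_i}$. This proves (C). \qed

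\subsection{Wild walls}

\begin{lemma}\label{l:tame}
If $\partial\alpha$ is thick or wild, then $\partial\beta$ is tame for every neighbor $\beta$ of $\alpha$.
\end{lemma}
\proof
Let $L$ be the group generated by $V_\alpha\cup V_{-\alpha}$. The $L$-orbit of $0$ contains all points not equivalent to $\infty$, and the orbit of $\infty$ contains all points not equivalent to $0$. If these orbits were distinct, then they would be the classes of $\sim_\alpha$, and the wall would be thin and tame. So $\ell0=\infty$ for some $\ell\in L$. By (M2) we can write $\ell=un$, with $u\in U_\alpha$ and with $n\in N$ inducing $s_\alpha$. The choice of $\ell$ and $n$ involves only $\sim_\alpha$.

We claim that $n$ carries $\sim_{s_\alpha\beta}$ to $\sim_\beta$. Use the cyclic numbering, with $\beta=\alpha_j$, and write $V_i$ for $V_{\alpha_i}$. Let $Q=V_1\cdots V_{m-1}$. For $g,g'\in Q$, write $g\equiv g'$ if their corresponding factors are equivalent.

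Apply Lemma~\ref{l:coord} to the galleries with root sequence $(\alpha_0,\dots,\alpha_{m-1})$ and its reverse. First, it shows that $Q$ and $\equiv$ do not change if we write the factors in the reverse order. Next let $v\in V_0$ and $g\in U_{[1,m-1]}$. The two sides of $vg=(vgv^{-1})v$ can be factored along the two galleries. Hence $g\in Q$ if and only if $vgv^{-1}\in Q$, and $g\equiv g'$ if and only if $vgv^{-1}\equiv vg'v^{-1}$. By symmetry the same holds for $v\in V_m$. So conjugation by $\ell$ preserves $Q$ and $\equiv$.

By (M3), the group $U_0$ normalizes $U_{[1,j]}$ and acts trivially on $U_{[1,j]}/U_{[1,j-1]}\cong U_j$. So conjugation by $\ell$ maps $U_{[m-j,m-1]}$ onto $U_{[1,j]}$. The isomorphism that it induces from
\[
U_{[m-j,m-1]}/U_{[m-j+1,m-1]}\cong U_{m-j}\qquad\text{to}\qquad U_{[1,j]}/U_{[1,j-1]}\cong U_j
\]
is conjugation by $n$. Now $V_j$ is the image of $Q\cap U_{[1,j]}$ in $U_j$, and two of its elements are equivalent exactly when they are images of $\equiv$-related elements. The same holds for $V_{m-j}$. So $n$ conjugates $V_{m-j}$ onto $V_j$ and matches their equivalence relations. The points of $X_\beta$ outside $V_j(-\beta)$ form a single class, and similarly for $X_{s_\alpha\beta}$. The claim follows.

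Finally let $v\in V_\beta\cup V_{-\beta}$. The walls $\partial\alpha$ and $\partial(s_\alpha\beta)$ differ from $\partial\beta$, so $\phi v$ and $\phi$ have the same relations on them. The claim therefore holds for $\phi v$ with the same $n$. So $\phi v$ and $\phi$ also have the same relation on $X_\beta$. By Lemma~\ref{l:mut}, this says that $v$ preserves $\sim_\beta$. \qed

Suppose that $\partial\alpha$ is wild and that $\beta$ is a neighbor of $\alpha$. Exchanging the roles of $\alpha$ and $\beta$ in the lemma, we see that $\partial\beta$ is neither thick nor wild. Hence:
\begin{equation}\label{e:wild}
\text{every neighbor of a wild wall is thin and tame.}
\end{equation}

\subsection{Refining one wall}

Fix a root $\alpha$ such that the walls of all its neighbors are thin for $\phi$. Consider all data of adapted morphisms that agree with the datum of $\phi$ away from $\partial\alpha$. Represent them by epimorphisms $\phi_i$ ($i\in J$), as we may by Main Result~\ref{T1}, and let $\phi_1$ represent the datum of $\phi$. Let $\approx$ be the intersection of the relations of the $\phi_i$ on $X_\alpha$.

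\begin{prop}\label{p:refine}
There is an adapted morphism $\tilde\phi$ whose relation on $X_\alpha$ is $\approx$ and whose other relations are those of $\phi$. The wall $\partial\alpha$ is tame for $\tilde\phi$.
\end{prop}
\proof
Let $W_0$ be generated by $s_\alpha$ and the reflections in the thick walls of $\phi$. The thick walls other than $\partial\alpha$ are orthogonal to it, so $\langle s_\alpha\rangle$ is a direct factor of $W_0$. Each $\phi_i$ maps panels onto panels, so the thick walls of the apartment $\phi_i(\Sigma)$ are walls of $W_0$. By Section~\ref{s:susp}, the image of $\phi_i$ is a suspension $(Y_i\times\Theta_i)^W$, where $Y_i$ is the factor of rank one belonging to $s_\alpha$. Write $\phi_i=(\xi_i,\theta_i,a_i)$ accordingly. We regard $a_i(d)\in A$ as a coset in $W_0\backslash W$, so that $a_i(e)=W_0e$ for $e\in\Sigma$.

\emph{Step 1: if $g$ is a chain for $\phi_i$, then $a_i(ge)=W_0e$ for all $e\in\Sigma$.} By \eqref{e:susp} we have $a_i(d')=a_i(d)\,\delta'(\phi_i(d),\phi_i(d'))$ for all $d,d'$. So on a surviving apartment, $a_i$ is determined by its value on one chamber. Every mutation fixes a chamber of $\Sigma$, and the assertion follows by induction.

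\emph{Step 2: every chamber $d$ can be written as $gue$, where $e\in\Sigma$, $u\in U_\alpha\cup U_{-\alpha}$, and $g$ is a chain for $\phi$ that does not use $\partial\alpha$.} Some $c\in\Sigma$ has $\phi(c)$ opposite $\phi(d)$. Take a minimal gallery $(c_0,\dots,c_r)$ from $c$ to $-c$ with root sequence $(\beta_l)$, and let $\beta_j=\pm\alpha$. By Lemma~\ref{l:coord} we have $d=u_1\cdots u_rc_r$ with $u_l\in V_{\beta_l}$.

Put $g_1=u_1\cdots u_{j-1}$. The factors of $h=u_j\cdots u_r$ are mutations of $\phi g_1$. Extend the gallery $(c_{j-1},\dots,c_r)$ to a minimal gallery from $c_{j-1}$ to $-c_{j-1}$. Then $h$ is regular for $\phi g_1$ with respect to these ends. Now factor $h$ along a minimal gallery from $c_{j-1}$ to $-c_{j-1}$ whose last step starts at $-c_j$. The last root of this gallery is $\beta_j$. By Lemma~\ref{l:coord}(a) we get $h=g_2u$, where $u\in U_{\beta_j}$ and $g_2$ is a chain for $\phi g_1$ that does not use $\partial\alpha$. Take $g=g_1g_2$ and $e=c_r$.

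\emph{Step 3: $a_i$ does not depend on $i$.} Write $d=gue$ as in Step 2, say with $u\in U_\alpha$. The product $g$ is a chain for every $\phi_i$. If $e\in\alpha$, or if $u$ is a mutation of $\phi_ig$, then Step 1 gives $a_i(d)=W_0e$. Otherwise $e\in-\alpha$, and $u0=u'\infty$ for a mutation $u'\in U_{-\alpha}$ of $\phi_ig$. The element $u'^{-1}u$ maps $-\alpha$ onto $\alpha$ and stabilizes the panels of $\partial\alpha$, so it agrees with $s_\alpha$ on $-\alpha$. Hence $d=gu's_\alpha e$, and again $a_i(d)=W_0s_\alpha e=W_0e$.

\emph{Step 4: the morphism.} Regard the set $Y=\prod_{i\in J}Y_i$ as a weak building of rank one, and define
\[
\tilde\phi=\bigl((\xi_i)_{i\in J},\theta_1,a_1\bigr):\Delta\to(Y\times\Theta_1)^W .
\]
Let $P$ be the $s$-panel of a chamber $d$, and let $a=a_1(d)$, which is the same for all $i$. If $asa^{-1}=s_\alpha$, then all $\theta_i$ and $a_i$ are constant on $P$. So $\tilde\phi$ maps $P$ into an $s$-panel, and its fibers on $P$ are the intersections of the fibers of the $\phi_i$. If $asa^{-1}\neq s_\alpha$, then all $\xi_i$ are constant on $P$. So again $\tilde\phi$ maps $P$ into an $s$-panel, and now it has the same fibers on $P$ as $\phi_1$. As $s_\alpha$ is central in $W_0$, a panel that meets $\Sigma$ is of the first kind exactly when it lies on $\partial\alpha$. So $\tilde\phi$ is an adapted morphism with the required datum.

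\emph{Step 5: tameness.} Let $u\in U_\alpha$ be a mutation of $\tilde\phi$. By Lemma~\ref{l:mut}, the datum of $\tilde\phi u$ is that of some $\phi_i$. So $x\approx y$ implies $ux\approx uy$. In particular $u^{-1}0\not\approx\infty$, since otherwise $0\approx u\infty=\infty$. Hence $u^{-1}$ is also a mutation, and $u$ preserves $\approx$. The same argument applies to $U_{-\alpha}$. \qed

\subsection{Conclusion}

By \eqref{e:wild}, Proposition~\ref{p:refine} applies to every wild wall. It replaces the relation on that wall by a finer, tame one and changes nothing else. The new relation is strictly finer, so the wall is now thick. After treating the wild walls one at a time, we reach a morphism whose datum is a place, by Lemma~\ref{l:comm}. The neighbors of the wild walls of $\phi$ were thin and tame, so they were never changed. Thus the wild walls of $\phi$ are isolated for this place, and the datum of $\phi$ is a relaxation of it. This proves Main Result~\ref{T2}.

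\section{Proof of the third Main Result and the first Main Corollary}\label{s:exist}

Fix a place of $\Delta$. Put $L_\alpha=\langle V_\alpha,V_{-\alpha}\rangle$ and $G_0=\langle V_\alpha:\alpha\in\Phi\rangle$. Let $N_0$ be generated by the groups $N\cap L_\alpha$, and put $H_0=H\cap N_0$. Let $T$ be the set of roots with a thick wall. Thus $\alpha\in T$ if and only if $V_\alpha\neq M_\alpha$.

\subsection{Rank one}

\begin{lemma}\label{l:rank1}
\begin{itemize}
\item[\textup{(a)}] For $n\in N_0$ and $\beta\in\Phi$ we have $nV_\beta n^{-1}=V_{n\beta}$ and $nM_\beta n^{-1}=M_{n\beta}$.
\item[\textup{(b)}] If $v\in V_\alpha\setminus M_\alpha$, then $v\in V_{-\alpha}nV_{-\alpha}$ for some $n\in N_0$ inducing $s_\alpha$.
\item[\textup{(c)}] The set $V_\alpha H_0M_{-\alpha}$ is a group, and hence equals $M_{-\alpha}H_0V_\alpha$.
\end{itemize}
\end{lemma}
\proof
(a) We may assume that $n\in N\cap L_\alpha$. The case $\beta=\pm\alpha$ holds because $n$ preserves $\sim_\alpha$. Otherwise use the cyclic numbering. By (C), the products $V_1\cdots V_{m-1}$ and $M_1\cdots M_{m-1}$ are groups normalized by $L_\alpha$. They meet $U_i$ in $V_i$ and $M_i$ for $0<i<m$, and $n$ permutes these groups $U_i$.

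(b) By (K) there are $v_1,v_2\in V_{-\alpha}$ with $v0=v_1\infty$ and $v^{-1}0=v_2\infty$. Then $n=v_1^{-1}vv_2$ swaps $0$ and $\infty$.

(c) Let $y\in M_{-\alpha}$ and $v\in V_\alpha$. Then $yv0\not\sim y\infty\sim\infty$, so $yv0=v'0$ with $v'\in V_\alpha$. The element $g=v'^{-1}yv$ fixes $0$, and $g\infty\sim\infty$. So $g\infty=y'\infty$ with $y'\in M_{-\alpha}$, and $y'^{-1}g\in H\cap L_\alpha$. Hence $M_{-\alpha}V_\alpha\subset V_\alpha M_{-\alpha}H_0$. Since $H_0$ normalizes both groups, (c) follows. \qed

If $\partial\alpha$ is thin, then $L_\alpha$ stabilizes both classes, so $N\cap L_\alpha\le H$. By (b), the group $W_0:=N_0/H_0$ is therefore generated by the $s_\alpha$ with $\alpha\in T$. By (a) it stabilizes $T$, so $T$ is its root system. Let $A$ and $S_0$ be as in Section~\ref{s:susp}.

\subsection{An Iwahori subgroup}

Call a root \emph{positive} if it contains the chamber $1$. Put $I_\beta=V_\beta$ if $\beta$ is positive, and $I_\beta=M_\beta$ otherwise. By (C), these groups satisfy the analogue of (M3). For $e\in\Sigma$ let $I(e)$ be the group generated by the $I_\beta$ with $e\in\beta$. It is their product, taken along any minimal gallery from $e$ to $-e$. Let $I$ be generated by $H_0$ and all $I_\beta$.

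\begin{lemma}\label{l:iwa}
We have $I=I(e)H_0I(-e)$ for every $e\in\Sigma$. Every $I$-orbit on $\Delta$ contains exactly one chamber of $\Sigma$.
\end{lemma}
\proof
Let $e\in\alpha$ and $e'\in-\alpha$ be adjacent. Let $I'$ be generated by the $I_\beta$ with $e,e'\in\beta$, and $I''$ by those with $-e,-e'\in\beta$. Choosing galleries that cross $\partial\alpha$ last or first, we obtain
\[
I(e)=I'I_\alpha,\quad I(e')=I'I_{-\alpha},\quad I(-e)=I_{-\alpha}I'',\quad I(-e')=I_\alpha I''.
\]
By Lemma~\ref{l:rank1}(c), the set $I(e)H_0I(-e)$ does not depend on $e$. So it is stable under left multiplication by $H_0$ and by every $I_\beta$, and it equals $I$.

For positive $\alpha$ we have $X_\alpha=I_\alpha0\cup I_{-\alpha}\infty$ by (K). So $I\Sigma$ contains every panel that it meets, and hence equals $\Delta$. Finally, the orbit $Ie=I(-e)e$ consists of chambers opposite $-e$. The only such chamber in $\Sigma$ is $e$. \qed

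\begin{lemma}\label{l:BN}
The quadruple $(G_0,I,N_0,S_0)$ is a Tits system with Weyl group $W_0$.
\end{lemma}
\proof
The groups $I$ and $N_0$ generate $G_0$ by Lemma~\ref{l:rank1}(a),(b). Lemma~\ref{l:iwa} gives $I\cap N_0=H_0$.

Let $s=s_\alpha\in S_0$ with $\alpha$ positive, and let $n_s\in N_0$ represent $s$. Choose $a\in A$ in a panel of $\partial\alpha$. A root of $T$ contains $a$ exactly when it is positive. So $I(-a)$ is generated by groups $M_\beta$. Write $I=I(-a)H_0I'V_\alpha$ as above, with $e=a$. The reflection $s$ permutes the positive roots of $T$ other than $\alpha$, and $V_\beta=M_\beta$ for $\beta\notin T$. Hence $n_s$ conjugates $I(-a)H_0I'$ into $I$, and so $n_sI\subset In_sV_\alpha$.

Let $n_w\in N_0$ represent $w\in W_0$, and let $v\in V_\alpha$. If $w^{-1}\alpha$ is positive or $v\in M_\alpha$, then $n_svn_w\in n_sn_wI$. Otherwise Lemma~\ref{l:rank1}(b) gives
\[
n_svn_w\in V_\alpha H_0\,n_w\,V_{-w^{-1}\alpha}\subset In_wI .
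\]
So $n_sIn_w\subset In_sn_wI\cup In_wI$.

It remains to see that $n_sIn_s^{-1}\neq I$. We show that $I\cap V_{-\alpha}=M_{-\alpha}$, which suffices because $n_sV_\alpha n_s^{-1}=V_{-\alpha}\neq M_{-\alpha}$. If $v\in V_{-\alpha}\setminus M_{-\alpha}$, then $v\infty\in V_\alpha0$. If $v$ were in $I$, then $a$ and $sa$ would lie in one $I$-orbit, contrary to Lemma~\ref{l:iwa}. \qed

\subsection{The epimorphism}

Let $\Theta=G_0/I$ be the building of this Tits system. Define
\[
\phi:\Delta\to\Theta^W,\qquad \phi(ga)=(gI,a)\quad(g\in G_0,\ a\in A).
\]
Every chamber has the form $ga$, by Lemma~\ref{l:iwa} and because $\Sigma=N_0A$. To see that $\phi$ is well defined, suppose that $ga=a'$ with $a,a'\in A$. Let $g\in InI$ with $n\in N_0$. We have $Ia=I(-a)a$, and $nI(-a)n^{-1}\le I$ because $I(-a)$ is generated by groups $M_\beta$. So $a'\in Ina$, and Lemma~\ref{l:iwa} gives $a'=na$. Hence $n\in H_0$, $a=a'$ and $g\in I$.

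The map $\phi$ is surjective and $G_0$-equivariant. Let $P\in\partial\alpha$ be the $s$-panel of some $a\in A$, with $a\in\alpha$.
\begin{itemize}
\item Suppose that $\alpha\notin T$. Then $as\in A$, and the two classes of $P$ are $M_{-\alpha}a$ and $M_\alpha(as)$. They map to $(I,a)$ and $(I,as)$.
\item Suppose that $\alpha\in T$. Then $s_\alpha=asa^{-1}\in S_0$; let $n\in N_0$ represent it. The class $M_{-\alpha}a$ maps to $(I,a)$. The other chambers of $P$ are the $vna$ with $v\in V_\alpha$, and these map to $(vnI,a)$. We have $vnI\neq I$, and $vnI=v'nI$ if and only if $v^{-1}v'\in M_\alpha$, because $I\cap V_{-\alpha}=M_{-\alpha}$.
\end{itemize}
In both cases $P$ maps into an $s$-panel, and the fibers are the classes of $\sim_\alpha$. Every panel is a $G_0$-translate of such a $P$, and every panel meeting $\Sigma$ is an $N_0$-translate. As $N_0$ preserves the place, $\phi$ is an adapted epimorphism whose datum is the given place.

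For $\alpha\in T$, the group $V_\alpha$ fixes chamberwise the images of all panels with two chambers in $\alpha$. So it acts on $\Theta$ by root elations. It is transitive on the classes of $X_\alpha$ other than that of $\infty$. Since $G_0$ is transitive on the apartments of $\Theta$, the irreducible factors of $\Theta$ of rank at least two are Moufang.

An isolated wall $\partial\alpha$ corresponds to a factor of $\Theta$ of rank one, which $\phi$ identifies with $X_\alpha/{\sim_\alpha}$. Any map from this factor onto a set with at least two elements induces an epimorphism of $\Theta$, and hence of $\Theta^W$. Composing $\phi$ with these epimorphisms realizes every relaxation, and leaves the factors of higher rank unchanged. This proves Main Result~\ref{T3}.

\subsection{Thick images}

We prove Main Corollary~\ref{C1}. If all walls are thick, then none is isolated. So by Main Results~\ref{T1}--\ref{T3}, the adapted epimorphisms onto thick buildings correspond to the places with $M_\alpha\neq V_\alpha$ for all $\alpha$. It remains to show that subgroups $M_\alpha\subsetneq V_\alpha$ satisfying (K) and (C) come from tame relations.

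Fix $\alpha$ and use the cyclic numbering for a neighbor of $\alpha$, so that $m\geq3$. By (C), the group $L=\langle V_\alpha,V_{-\alpha}\rangle$ normalizes $V=V_1\cdots V_{m-1}$ and $M=M_1\cdots M_{m-1}$. By (K) we have $X_\alpha=V_\alpha0\cup M_{-\alpha}\infty$, and $V_\alpha0$ meets $V_{-\alpha}\infty$. So $L$ is transitive on $X_\alpha$.

The stabilizer of $\infty$ in $L$ lies in $U_0H$. So it normalizes $U_1$, and hence the set $Z_\infty:=(U_1\cap V)M=V_1M$. We can therefore define $Z_{\ell\infty}=\ell Z_\infty\ell^{-1}$ for $\ell\in L$. Then $Z_0=V_{m-1}M$, which differs from $Z_\infty$ by unique factorization.

Declare $x\sim y$ if $Z_x=Z_y$. This relation is $L$-invariant and separates $0$ from $\infty$. By (C), the group $M_{-\alpha}$ normalizes $Z_\infty$, so the points of $M_{-\alpha}\infty$ are equivalent to $\infty$. The points of $V_\alpha0$ are not, by invariance. Thus $\sim$ gives back the group $V_\alpha$. By symmetry it gives back $V_{-\alpha}$, and then $M_{\pm\alpha}$ by (K). It is tame, because it is $L$-invariant. \qed

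\section{Proof of the fourth Main Result and the second Main Corollary}

Now let $\Delta=\Delta(\Phi,K)$. We view $V_\alpha$ and $M_\alpha$ as subsets of $K$. Condition (K) then says that a nonzero $t$ lies in $M_\alpha$ if and only if $t^{-1}\notin V_{-\alpha}$. Chevalley's commutator formula \cite[Ch.~5]{Car} reads
\begin{equation}\label{e:chev}
[x_\alpha(a),x_\beta(b)]=\prod_{i,j>0}x_{i\alpha+j\beta}(C_{ij}a^ib^j),\qquad C_{ij}\in\Z .
\end{equation}
If $\alpha-\beta$ is not a root, then all coefficients $C_{i1}$ and $C_{1j}$ that occur are $\pm1$.

\subsection{Pull-backs}

For a component of rank one, a place will simply mean a tame relation.

\begin{lemma}\label{l:pull}
The wall data refined by $\p(\nu,k)$ are the pull-backs of tuples of wall data. Such a pull-back is a place if and only if all members of the tuple are places. In particular, $\p(\nu,k)$ is a place.
\end{lemma}
\proof
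The first statement is clear. For $\alpha\notin\Phi_k$ the wall is thin and $V_{\pm\alpha}$ are groups, so the wall is tame. For $\alpha\in\Phi_k$, the set $V_\alpha$ is the preimage of its reduction, and the map $\PP^1(K)\to\PP^1(\bar K)$ intertwines the two actions. So the wall is tame exactly when its reduction is.

Let $a\in V_\alpha$ and $b\in V_\beta$. If $\alpha$ or $\beta$ is not in $\Phi_k$, then $\nu(C_{ij}a^ib^j)>k(i\alpha+j\beta)$, so every factor of \eqref{e:chev} lies in the corresponding set $M_{i\alpha+j\beta}$. If both are in $\Phi_k$, then so are all roots in \eqref{e:chev}. After rescaling by the $c_\lambda$, the formula reduces to the one for $\Phi_k$ over $\bar K$. So (C) holds if and only if it holds on each component. \qed

\subsection{The valuation ring of a place}

Fix a place of $\Delta$. Products of subsets of $K$ are taken elementwise.

\begin{lemma}\label{l:mult}
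If $\alpha+\beta$ is a root, then $V_\alpha V_\beta\subset V_{\alpha+\beta}$ and $M_\alpha V_\beta\subset M_{\alpha+\beta}$.
\end{lemma}
\proof
Put $\gamma=-\alpha-\beta$. By (K), the two inclusions, together with the one obtained by exchanging $\alpha$ and $\beta$, are equivalent to the following statement: there are no $a\in V_\alpha$, $b\in V_\beta$, $c\in V_\gamma$ with $abc=1$ and with at least one of them in the corresponding set $M$. This statement is symmetric in the three roots. If the difference of two of the roots is not a root, it follows from (C) and $C_{11}=\pm1$.

Otherwise the three roots are short roots of $\mathsf G_2$. By symmetry we may assume that $c\in M_\gamma$. By (K) we have $a/b\in V_{\alpha-\beta}$ or $b/a\in V_{\beta-\alpha}$, say the former. As $\alpha-2\beta$ is not a root, the commutator of $x_\beta(b)$ and $x_{\alpha-\beta}(a/b)$ has the factor $x_{\alpha+\beta}(\pm ab)$. So $c^{-1}=ab\in V_{-\gamma}$, contrary to (K). \qed

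Let $R_\alpha$ be the ring of all $t\in K$ with $tV_\alpha\subset V_\alpha$ and $tM_\alpha\subset M_\alpha$. Let $\alpha$ and $\beta$ be neighbors. One of $\beta\pm\alpha$ is a root, so two applications of Lemma~\ref{l:mult} give
\begin{equation}\label{e:prod}
V_\alpha V_{-\alpha}\subset R_\beta .
\end{equation}
If $t^{-1}a\notin M_\alpha$ for some $a\in V_\alpha$, then $t/a\in V_{-\alpha}$, and so $t\in R_\beta$. Hence
\begin{equation}\label{e:star}
t\notin R_\beta\ \Longrightarrow\ t^{-1}V_\alpha\subset M_\alpha\ \Longrightarrow\ t^{-1}\in R_\alpha .
\end{equation}
Choose $\rho\in\Phi$ such that $R:=R_\rho$ is maximal among the rings $R_\alpha$.

\begin{lemma}\label{l:ring}
The ring $R$ is a valuation ring of $K$. Its maximal ideal $\m$ satisfies $\m V_\beta\subset M_\beta$ for all $\beta\in\Phi$.
\end{lemma}
\proof
The rings of two neighbors $\alpha,\beta$ are comparable. Indeed, suppose that $t\in R_\alpha\setminus R_\beta$ and $t'\in R_\beta\setminus R_\alpha$. Then $t/t'\notin R_\beta$, so $t'/t\in R_\alpha$ by \eqref{e:star}. This gives $t'\in R_\alpha$, a contradiction. So $R_\gamma\subset R$ for every neighbor $\gamma$ of $\rho$. By \eqref{e:star}, $t\notin R$ now implies $t^{-1}\in R$.

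Every root $\beta$ has a neighbor $\gamma$ with $R_\gamma\subset R$. This is clear if $\beta$ is not orthogonal to $\rho$. Suppose that it is. The span of the roots not orthogonal to $\rho$ is $W$-invariant, so it is the whole space. Hence one of these roots is not orthogonal to $\beta$, and it is a common neighbor of $\rho$ and $\beta$.

If $0\neq t\in\m$, then $t^{-1}\notin R_\gamma$, and \eqref{e:star} gives $tV_\beta\subset M_\beta$. \qed

\subsection{The linear function}

\begin{prop}\label{p:first}
Every place is refined by some $\p(\nu,k)$, which can be chosen so that it equals the given place or has $\Phi_k\neq\Phi$.
\end{prop}
\proof
For $\alpha\in\Phi$ put $V'_\alpha=RV_\alpha$ and $M'_\alpha=\{t:Rt\subset M_\alpha\}$. Put also $V'_0=R$ and $M'_0=\m$. Then $M'_\alpha\subset M_\alpha\subset V_\alpha\subset V'_\alpha$, and the primed sets again satisfy (K). We claim that
\begin{equation}\label{e:merge}
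V'_\lambda V'_\mu\subset V'_{\lambda+\mu},\qquad M'_\lambda V'_\mu\subset M'_{\lambda+\mu}\qquad\text{if }\lambda,\mu,\lambda+\mu\in\Phi\cup\{0\}.
\end{equation}
If all three are roots, this follows from Lemma~\ref{l:mult}. If $\lambda$ or $\mu$ is zero, it follows from the definitions and Lemma~\ref{l:ring}. Finally let $a\in V'_\alpha$ and $b\in V'_{-\alpha}$ be nonzero. Suppose that $ab\notin R$, or that $a\in M'_\alpha$ and $ab\notin\m$. Then $b^{-1}=a\,(ab)^{-1}\in M'_\alpha$, contrary to (K). This proves \eqref{e:merge}.

Consider the abelian group $E=K^*\times\Z\Phi$. A \emph{letter} is an element $(t,\lambda)$ of $E$ with $\lambda\in\Phi\cup\{0\}$ and $t\in V'_\lambda$. It is \emph{strict} if $t\in M'_\lambda$. By (K), the inverse of a non-strict letter is a non-strict letter.

No product of letters that involves a strict letter is trivial. To see this, take a shortest counterexample $\prod(t_i,\lambda_i)$. It has at least two factors, because $1\notin\m$. As $\sum\lambda_i=0$, either $\lambda_1=0$ or some $\lambda_j$ has negative inner product with $\lambda_1$. In both cases $\lambda_1+\lambda_j\in\Phi\cup\{0\}$ for some $j\neq1$. By \eqref{e:merge} these two factors multiply to a letter, which is strict if one of them is. This gives a shorter counterexample.

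Let $E_0$ be generated by the non-strict letters, and put $\Lambda=(E/E_0)\otimes\mathbb Q$. We have shown that no nonempty sum of classes of strict letters vanishes in $\Lambda$. By Zorn's lemma, $\Lambda$ has a total group order in which these classes are positive. Let $\nu(t)$ be the class of $(t,0)$, and $k(\lambda)$ the class of $(1,-\lambda)$. Then $\nu$ is a valuation with ring $R$. For $t\in K^*$, the element $\nu(t)-k(\alpha)$ is positive if $t\in M'_\alpha$, and zero if $t\in V'_\alpha\setminus M'_\alpha$. By (K) it is negative if $t\notin V'_\alpha$. So $V'_\alpha$ and $M'_\alpha$ are the groups of $\p(\nu,k)$. The inclusions $M'_\alpha\subset M_\alpha\subset V_\alpha\subset V'_\alpha$ show that $\p(\nu,k)$ refines the given place.

Suppose that $\Phi_k=\Phi$. If $R_\alpha=R$, then $V_\alpha=V'_\alpha$ and $M_\alpha=M'_\alpha$, and by (K) the same holds for $-\alpha$. So $V_\alpha V_{-\alpha}=Rc_\alpha\cdot Rc_\alpha^{-1}=R$. By \eqref{e:prod} and the maximality of $R$, we get $R_\beta=R$ for all neighbors $\beta$ of $\alpha$. Starting from $\rho$ and using irreducibility, we find that $R_\alpha=R$ for all $\alpha$. So the place equals $\p(\nu,k)$. \qed

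\subsection{Conclusion}

Take a member of $\mathcal D(\Phi,K)$. By Main Result~\ref{T2} it is a relaxation of a place $\p$. Choose $(\nu,k)$ for $\p$ by Proposition~\ref{p:first}. If $\Phi_k=\Phi$, then $\p=\p(\nu,k)$ has no isolated walls, so the datum is $\p(\nu,k)$. In any case $\p$ is the pull-back of a tuple of places, by Lemma~\ref{l:pull}. A wall is isolated for $\p$ exactly when it lies in a component of $\Phi_k$ and is isolated there. So the datum is the pull-back of a tuple of relaxations of places. These lie in the sets $\mathcal D(\Psi,\bar K)$ by Main Result~\ref{T3}.

Conversely, each member of $\mathcal D(\Psi,\bar K)$ is a relaxation of a place. This is Main Result~\ref{T2} in rank at least two, and in rank one we take equality as the place. By Lemma~\ref{l:pull}, the pull-back of a tuple of such members is a relaxation of a place of $\Delta$. It lies in $\mathcal D(\Phi,K)$ by Main Result~\ref{T3}. This proves Main Result~\ref{T4}.

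Finally let $\phi$ be as in Main Corollary~\ref{C2}. We may assume that it is adapted. Call a wall datum \emph{trivial} if all its relations are equality. By Main Result~\ref{T1}, this happens exactly for injective morphisms. By Main Results~\ref{T1} and~\ref{T3} and the hypothesis on $\phi$, any nontrivial place that refines the datum of $\phi$ is equal to it. So Main Result~\ref{T4} shows that this datum is some $\p(\nu,k)$. We may assume that $\Lambda$ is generated by $\nu(K^*)$ and $k(\Phi)$. Then $\Lambda\neq0$.

For a proper convex subgroup $C$ of $\Lambda$, reducing $\nu$ and $k$ modulo $C$ gives a nontrivial place that refines $\p(\nu,k)$, and hence equals it. Suppose that $\Lambda$ has no largest proper convex subgroup. Then there are proper convex subgroups $C\subsetneq C'$ that contain $k(\Phi)$. Some $\nu(t)$ lies in $C'\setminus C$, so $C$ and $C'$ give different places, which is impossible. Hence there is a largest proper convex subgroup $C$. The quotient $\Lambda/C$ is archimedean, so it embeds in $\R$. The datum of $\phi$ is therefore that of an affine epimorphism, and Main Result~\ref{T1} completes the proof. \qed

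\end{document}
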